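# A short proof of the vertical decomposition bound for unions in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal, Ezra and Sharir bounded the size of the vertical decomposition of the complement of a union of $n$ semi-algebraic sets in $\mathbb R^3$ by $O^*(n^2+\psi(n))$, where $\psi$ is the union complexity. We give a short proof, using one random sample per recursive step, envelopes of univariate functions, and Euler's formula. We also show that a growth condition on $\psi$, used in the original proof but missing from its statement, cannot be dropped.

## 1. Introduction

Let $S$ be a family of $n$ closed semi-algebraic sets of constant complexity in $\mathbb R^3$, called *objects*. As in [1], they are in general position. For $T\subseteq S$ we write:

- $F(T)$ for the complement of the union of $T$;
- $D(T)$ for the number of prisms in the vertical decomposition of $F(T)$;
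- $\nu(T)$ for the number of points of $\partial F(T)$ that lie on three object boundaries;
- $T_p$ for a random subfamily that contains each object of $T$ independently with probability $p$.

Let $\psi(m)$ be the maximum combinatorial complexity of $F(T)$ over $|T|\le m$, so that $\nu(T)\le\psi(|T|)$. The notation $O^*$ hides a factor $n^\varepsilon$, for arbitrary $\varepsilon>0$. Constants may depend on $\varepsilon$ and on the complexity of the objects.

**Previous results.** Chazelle, Edelsbrunner, Guibas and Sharir [6] proved a near-cubic bound for the vertical decomposition of a whole arrangement. An output-sensitive bound was known for triangles [5]. Near-quadratic bounds were known for the region between two envelopes [3, 11] and for a single cell [12].

Agarwal, Ezra and Sharir [1, Theorem 2.1] obtained the general bound $D(S)=O^*(n^2+\psi(n))$. They report that their earlier argument [2] has a gap. The proof in [1], the only previous one we know, extends the two-stage charging scheme of Schwarzkopf and Sharir [12].

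**Results.** We prove the following.

**Theorem 1.** *For every $\varepsilon>0$,*
$$D(S)=O\Big(n^{2+\varepsilon}\Big(1+\max_{1\le m\le n}\frac{\psi(m)}{m^2}\Big)\Big).\tag{1}$$
*More precisely, there is an integer $h=h(\varepsilon)$ such that, with $p_i=n^{-i/h}$,*
$$D(S)=O\Big(n^{\varepsilon}\Big(n^2+\sum_{i=0}^{h-1}p_i^{-2}\,\mathbb E\,\nu(S_{p_i})\Big)\Big).\tag{2}$$

To reach the form $O^*(n^2+\psi(n))$, the induction at the end of [1, §2.3] uses the inequality
$$(m/k)^2+\psi(m/k)\le 2k^{-2}\big(m^2+\psi(m)\big)$$
for a large, slowly growing $k$. It is asserted there without proof, and it is really a hypothesis on $\psi$. Iterating it gives
$$\psi(m)/m^2=O^*\big(1+\psi(n)/n^2\big)\qquad\text{for all } m\le n.\tag{G}$$
Under (G), our bound (1) is exactly $O^*(n^2+\psi(n))$. One may also replace $\psi$ by any upper bound, so $\psi(m)=O^*(m^\alpha)$ with $\alpha\ge2$ gives $D(S)=O^*(n^\alpha)$.

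Omitting (G) would make the statement false:

**Theorem 2.** *For infinitely many $n$ there is a family of $n$ polyhedral objects in general position with $\psi(n)=O(n^2)$ and $D(S)=\Omega(n^{15/7})$.*

The new contributions are the proof of Theorem 1 (Sections 2–4) and Theorem 2 (Section 6). Section 5 derives the bounds of [1] for sparse arrangements and for trivariate envelopes from (2).

**The idea.** The maximal free vertical segments form a surface, which the prisms of a random sample cut into small *rooms*. A room that stays away from the boundary of the surface spans its whole prism, and one univariate envelope accounts for it. All rooms that reach the boundary are handled together by Euler's formula.

This dichotomy replaces the machinery of [1]: the two charging stages, levels in curtains, covered and uncovered crossings, pruning, and the three-piece paths with their case analysis. We use no bound on multivariate envelopes, overlays or single cells.

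Some ingredients are borrowed. Counting the distinct objects seen from an edge is common to [3, 11, 12]. Planarity is used for exceptional crossings in [12], in a different way. The sampling arguments follow [8, 10].

## 2. Preliminaries

Let $\pi$ be the projection to the $xy$-plane. The boundary of each object splits into $O(1)$ *patches* and a *rim*, all of constant complexity. A patch is a relatively open part of the boundary that is the graph of a smooth function on a connected open planar set. The rim is the remaining closed set, of dimension at most one. It consists of the silhouette, the singularities and any auxiliary cuts. The intersection of two object boundaries is a *crease*.

We use the following standard features of general position (cf. [14, §7.1]).

- No boundary contains a vertical segment or has a vertical asymptote.
- Patches of different objects meet transversally. Creases are curves, three boundaries share $O(1)$ points, and four share none.
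- A vertical line contains $O(1)$ points of rims and creases.
- A projected crease meets projected rims, other projected creases and itself at finitely many points, transversally where the creases lie on patches. No arc of a crease has constant $x$.

Besides basic semi-algebraic geometry [4] and the topology of surfaces, Theorem 1 needs only a weak form of the Davenport–Schinzel bound [14].

**Envelope bound.** *Take $m$ partial semi-algebraic functions of one variable, of constant complexity, any two of which agree at finitely many points. Then the line splits into $O(m\log 2m)$ points and intervals, on each of which the same functions attain the minimum.*

### Gaps and prisms

Fix $T\subseteq S$. A *gap* is a connected component of the intersection of $F(T)$ with a vertical line. Its lower end is its *foot* and its upper end is its *head*. Infinite ends lie on dummy patches $z=\pm\infty$. A gap is *regular* if neither end is on a rim. A regular gap is *plain* if each end lies on exactly one patch, and a *crossing* if each end lies on exactly two. Let $V(T)$ be the number of crossings.

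The first stage of the vertical decomposition removes all gaps that are not plain. Each remaining cell is the region between two patches over a planar domain. The second stage cuts each domain into pseudo-trapezoids by segments parallel to the $y$-axis, drawn from its vertices (including singular and $x$-extremal points). The resulting open cells are the *prisms*. A prism has constant complexity. It has a floor and a ceiling, and its projection, the *base*, is an open topological disc.

Let $\Sigma$ be the set of regular gaps, with the topology given by the coordinates $(x,y,z_{\rm foot},z_{\rm head})\in\mathbb R^2\times[-\infty,\infty]^2$.

- A *red curve* is a connected component of the set of gaps in $\Sigma$ whose foot lies on exactly two patches.
- A *blue face* is a connected component of the set of gaps in $\Sigma$ whose head lies on exactly one patch.

The next lemma is routine bookkeeping. Put
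$$N=N(T)=\nu(T)+(|T|+1)^2\log n .$$

**Lemma 3.**

(a) *$D(T)=O(N+V(T))$.*

(b) *The map $\pi:\Sigma\to\mathbb R^2$ is a local homeomorphism. There are $O(N)$ red curves and blue faces.*

(c) *$\Sigma$ is homeomorphic to a closed orientable surface, possibly disconnected, of total genus $O(N)$, with $O(N)$ points ("punctures") removed.*

*Proof.* Let $m=|T|$. The rims and creases consist of $O(m^2)$ points and arcs whose projections are $x$-monotone or parallel to the $y$-axis. Cut them wherever they meet another boundary. The pieces on $\partial F(T)$ are the *edges*, and there are $O(m^2+\nu(T))$ of them.

As a point moves along a rim arc, each object defines a function: the height of its first boundary point strictly above the moving point. Apply the envelope bound to these $m$ functions, and do the same downwards. This cuts the rims into $O(m^2\log n)$ pieces in all. With $O(m)$ further cuts per rim, the far end of a gap attached to a piece moves continuously, either along a rim or inside one patch and away from creases. Call the traces of these far ends, including those at cut points, *shadows*.

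(a) The first-stage domains are bounded by projected edges. Each of their vertices comes from an endpoint of an edge, a cut point on a rim, or a crossing, and each of these accounts for $O(1)$ vertices. The trapezoidal decomposition of a planar map has linear size, which gives (a).

(b) A regular gap has a neighbourhood that meets no boundary except the patches through its ends. So there is exactly one nearby gap over each nearby point of the plane. It runs from the maximum of the foot patches to the minimum of the head patches. Thus $\pi$ is a local homeomorphism.

On each patch, including $z=-\infty$, the rim, the edges and the shadows cast from above form a planar map. (Shadows do not cross, since a foot determines its gap.) Refine these maps into trapezoids. This gives $O(N)$ points, open arcs and open discs in all. In each such cell, either no point is the foot of a regular gap, or all points are and they lie on the same patches. Hence $\Sigma$ is a disjoint union of $O(N)$ cells, and every red curve is a union of cells. The same argument with heads counts the blue faces.

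(c) By (b), $\Sigma$ is an orientable surface. It is semi-algebraic, so its homology is finitely generated. It is therefore a closed surface, with $b$ components and total genus $g$ say, minus $s$ points. Its Euler characteristic $2b-2g-s$ is the alternating count of the $O(N)$ cells. Also $b=O(N)$, so $2g+s=O(N)$. ∎

## 3. A lemma on surfaces

**Lemma 4.** *Let $\Sigma$ be a closed orientable surface of total genus at most $N$, with at most $N$ punctures. Take at most $N$ pairwise disjoint red subsets of $\Sigma$ and at most $N$ pairwise disjoint blue subsets, all path-connected. Take finitely many pairwise disjoint connected open sets, called rooms. Suppose that each room accumulates at a puncture and meets at most $L$ coloured sets, where $L\ge2$. Then only $O(L^2N)$ red–blue pairs meet a common room.*

*Proof.* Mark a point in each nonempty intersection of a room with a coloured set. Replace each coloured set by a tree inside it that joins its marked points. Join the marked points of each room by paths in that room. Around the punctures choose disjoint closed discs that miss all these trees and paths.

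Every room $Q$ enters a disc. Walk in $Q$ from a marked point until you first touch a disc, at a point $x_Q$. Then $x_Q$ is joined to every marked point of $Q$ by an arc in $Q$ that meets the discs only at $x_Q$.

For each pair to be counted, fix a room meeting both its sets. Keep each tree independently with probability $1/L$. Call a pair *isolated* if its two trees are kept and no other tree meeting its room is kept. This has probability at least $L^{-2}(1-1/L)^{L-2}\ge 1/(3L^2)$. So it suffices to show that there are always $O(N)$ isolated pairs.

Different isolated pairs have different rooms. Label the point $x_Q$ of each such room with its pair. As we go around the boundary circle of a disc, the red label or the blue label changes from each labelled point to the next, unless there is only one such point. By symmetry, it suffices to show that the total number $u$ of red changes is $O(N)$.

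Ignore the circles with no red change. On the others, retain one point from each maximal run of equal red labels. Join each of these $u$ points to its red tree by an arc in its room, stopping at the first contact. The arcs are disjoint, because the rooms are, and they meet no other kept red tree.

Contract the discs and the kept red trees to points, and discard isolated vertices. We obtain a bipartite multigraph with $u$ edges and $v\le 2N$ vertices, embedded in a surface of total genus at most $N$. Consecutive edges at a disc lead to different trees, so no facial walk has length two. All facial walks therefore have length at least four, and their number is $f\le u/2$. Euler's formula gives $v-u+f\ge-2N$, so $u\le 8N$. ∎

## 4. Proof of Theorem 1

**Proposition 5.** *There are constants $C,c$ such that, for all $T\subseteq S$ and $2\le k\le n$,*
$$D(T)\le Ck^2\log^3 n\cdot\mathbb E\,D(T_{1/k})+C(k\log n)^c\,N(T).$$

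*Proof.* Gaps, $\Sigma$ and $N$ refer to $T$. Prisms refer to the decomposition for the sample $R=T_{1/k}$.

**Step 1: From crossings to pairs.** A red curve $e$ *sees* an object $\sigma$ if infinitely many gaps of $e$ have their head on $\sigma$. Let $P$ be the number of such pairs $(e,\sigma)$.

Suppose that $e$ sees $t$ objects. The feet of $e$ lie on one crease. Along this crease, each of the $t$ objects defines a function, the height of its first boundary point strictly above the current point. At a crossing on $e$, transversality shows that $e$ sees both objects at the head, so the minimum of the $t$ functions is attained twice. By the envelope bound, $e$ contains $O(t\log n)$ crossings. Hence
$$V(T)=O(P\log n).\tag{3}$$

**Step 2: The sample.** An object of $T$ *conflicts* with a prism if it meets the prism, its floor or its ceiling. The only objects of $R$ that do so are the at most two that carry the floor and the ceiling. A prism is determined by $O(1)$ objects, so there are $n^{O(1)}$ possible prisms. One with more than $K$ conflicts appears with probability at most $(1-1/k)^{K-2}$. Thus, for a suitable $K=O(k\log n)$, with probability at least $1-1/(4k)$ every prism has at most $K$ conflicts. Call such a sample *good*.

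A pair $(e,\sigma)$ *survives* if $\sigma\in R$ and the two objects that define $e$ are not both in $R$. This has probability at least $\frac1k(1-\frac1k)\ge\frac1{2k}$. Let $Y$ be the number of surviving pairs if $R$ is good, and $0$ otherwise. Then
$$\mathbb E\,Y\ge \frac{P}{4k}.\tag{4}$$

Fix a good $R$ and a surviving pair $(e,\sigma)$. The crease of $e$ is not a crease of $R$. By general position, all but finitely many gaps of $e$ therefore lie inside prisms and belong to blue faces. Choose such a gap with its head on $\sigma$ as the *witness* of the pair. Since $\sigma\in R$, the head of the witness lies on the ceiling of its prism. In particular, the prism determines $\sigma$.

**Step 3: Rooms.** Let $\Delta$ be a prism with base $B$. No gap crosses the floor or the ceiling of $\Delta$. So the regular gaps contained in $\Delta$ form an open and closed subset of $\pi^{-1}(B)\subseteq\Sigma$. Its connected components are the *rooms* of $\Delta$. The rooms of all prisms are pairwise disjoint open sets, and every witness lies in one of them. A room is *outer* if it accumulates at a puncture of $\Sigma$, and *inner* otherwise.

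**Step 4: Outer rooms hold the witnesses of $K^{O(1)}N$ pairs.** Take a cylindrical algebraic decomposition adapted to $\Delta$ and to its conflicting objects, with their patches and rims. It has $K^{O(1)}$ cells [4]. The gaps that meet one cell in $\Delta$ form a connected family whose ends stay on the same patches and rims. Hence each room meets at most $L=K^{O(1)}$ red curves and blue faces.

The witness of $(e,\sigma)$ lies on $e$ and in a blue face, and that face determines $\sigma$. Distinct pairs with witnesses in outer rooms thus give distinct red–blue pairs that meet a common outer room. By Lemmas 3 and 4, there are $O(L^2N)$ of them.

**Step 5: Inner rooms hold the witnesses of $O(N+D(R)K\log n)$ pairs.** Let $Q$ be an inner room of $\Delta$. It has compact closure in $\Sigma$ and is closed in $\pi^{-1}(B)$. So $\pi:Q\to B$ is a proper local homeomorphism, hence a covering. As $B$ is a disc, it is a homeomorphism. Thus $Q$ has exactly one gap over each point of $B$, varying continuously.

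The inner rooms of $\Delta$ are therefore stacked one above another. Only the top one can touch the ceiling, so only the top one can hold a witness. Let $Q$ be this room. Since $\Delta$ determines $\sigma$, we need only count the red curves with a witness in $Q$. The red curves that lie entirely inside one room contribute $O(N)$ pairs over all prisms. It remains to show that only $O(K\log n)$ red curves have a witness in $Q$ and leave $Q$.

The patches of the conflicting objects, restricted to $B$, have $O(K)$ connected pieces, each of constant complexity. No piece enters a gap, so by continuity each lies entirely below $Q$ or entirely above it. The feet of $Q$ therefore form the upper envelope of the pieces below $Q$.

Identify $B$ with an open square by a homeomorphism of constant complexity. Let $\kappa$ be the boundary of a slightly smaller concentric square, chosen to enclose the projections of all witnesses in $Q$ and to meet each projected crease in finitely many points. A red curve that has a witness in $Q$ and leaves $Q$ must contain a gap of $Q$ over $\kappa$. At that point the upper envelope is attained twice, and different red curves give different points. By the envelope bound along $\kappa$, there are $O(K\log n)$ such points.

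**Conclusion.** Steps 4 and 5 give $Y=O\big(D(R)K\log n+K^{O(1)}N\big)$. By (3) and (4),
$$V(T)=O(k\log n\cdot\mathbb E\,Y)=O\big(k^2\log^3n\cdot\mathbb E\,D(R)+(k\log n)^{O(1)}N\big).$$
Lemma 3(a) completes the proof. ∎

*Proof of Theorem 1.* Choose an integer $h>c/\varepsilon$ and put $k=n^{1/h}$. We may assume that $n$ is large enough that $k\ge 2$. Let $p_i=k^{-i}$ and $d_i=p_i^{-2}\,\mathbb E\,D(S_{p_i})$, for $0\le i\le h$.

Since $p_in\ge1$, we have $\mathbb E(|S_{p_i}|+1)^2=O(p_i^2n^2)$. A sample of $S_{p_i}$ at rate $1/k$ is distributed as $S_{p_{i+1}}$. So Proposition 5 gives
$$d_i\le C\log^3n\cdot d_{i+1}+O\Big((k\log n)^c\big(n^2\log n+p_i^{-2}\,\mathbb E\,\nu(S_{p_i})\big)\Big).$$
Also $d_h=O(n^2)$, because $D(T)$ is bounded by a polynomial in $|T|$ and $|S_{1/n}|$ has bounded moments. Unrolling the $h$ steps gives (2), since $d_0=D(S)$ and $n^{c/h}(\log n)^{O(h)}=O(n^\varepsilon)$.

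Finally, let $M=\max_m\psi(m)/m^2$. Then $\mathbb E\,\nu(S_{p_i})\le M\,\mathbb E|S_{p_i}|^2=O(Mp_i^2n^2)$, so (2) implies (1). ∎

## 5. Consequences

**Sparse arrangements** [1]. Suppose that the arrangement of $S$ has $\mu$ vertices. Take the boundaries of the objects as the objects. Then $\mathbb E\,\nu(S_p)\le p^3\mu$. By (2), the vertical decomposition of the whole arrangement has size $O^*(n^2+\mu)$.

**Trivariate lower envelopes** [1]. Let $f_1,\dots,f_n:\mathbb R^3\to\mathbb R$ be continuous semi-algebraic functions of constant complexity, in general position. Let $S^a$ consist of the sets $\{f_b\le f_a\}$, for $b\ne a$. The vertical decomposition of the minimization diagram has size $\sum_aD(S^a)$.

Sharir [13] proved that the lower envelope of $m$ such functions has $O(m^{3+\varepsilon})$ vertices. Sample the functions at a rate $p\ge 1/n$, and count each vertex of the sampled envelope once for each of its four functions. This gives
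$$p\sum_a\mathbb E\,\nu(S^a_p)=O\big((pn)^{3+\varepsilon}\big).$$
Summing (2) over $a$ now gives $\sum_aD(S^a)=O^*(n^3)$.

**A single cell** [12]. Our proof uses only that $F(T)$ is a union of components of the complement, and that $F(T)\subseteq F(R)$ for $R\subseteq T$. So it also applies to the component that contains a fixed point. Halperin and Sharir [9] proved that this component has $O(|T|^{2+\varepsilon})$ vertices. By (2), its vertical decomposition has size $O^*(n^2)$.

## 6. The growth condition cannot be dropped

We prove Theorem 2, using the theorem of [7] that $m$ faces of an arrangement of $\ell$ lines have $O(m^{2/3}\ell^{2/3}+m+\ell)$ vertices in total.

**Construction.** For an integer $q\ge2$, put $t=q^3$, $X=q^4$ and $\delta=1/(100t^2)$. For integers $1\le l\le t$ and $1\le j\le 2X$, take the slabs
$$A_{lj}=\{\,j-\tfrac12\le x+lz\le j-\delta l^2\,\},\qquad A'_{lj}=\{\,j+\delta l^2\le y+lz\le j+\tfrac12\,\}.$$
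There are $n=4q^7$ slabs. Choose $n$ strictly nested open boxes, one per slab, each containing $[0,X+1]^2\times[0,q+1]$ and contained in $W=[-2X,2X]^2\times[-2q,2q]$. Each object is the union of a slab and the complement of its box.

We perturb twice. First translate the planes bounding the slabs by tiny generic amounts, so that no three planes of the same kind meet and no four planes meet. Then apply a much smaller generic perturbation to all planes, including the box faces, to reach general position. The second perturbation creates no new vertex of the slab planes in $W$ and moves no vertex across a slab plane, so we may ignore it in the upper bound. The crossings found below are transversal and survive both perturbations.

**The decomposition is large.** Move the origin to any of the $X^2q$ integer points of $[1,X]^2\times[1,q]$. In the region $|x|,|y|\le\frac18$, $|z|\le\frac1{8t}$, the free space is given by
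$$x+lz>-\delta l^2,\qquad y+lz<\delta l^2\qquad(1\le l\le t).$$
For integers $1\le a,b<t$, consider the vertical line $x=\delta a(a+1)$, $y=-\delta b(b+1)$. Over positive integers $l$, the expression $l+a(a+1)/l$ has minimum $2a+1$, attained exactly at $l=a$ and $l=a+1$. So the segment
$$-\delta(2a+1)<z<\delta(2b+1)$$
of this line is a crossing. This gives $X^2q(t-1)^2=\Omega(q^{15})$ crossings. Each is a vertical edge of a prism, and a prism has at most four vertical edges. Hence $D(S)=\Omega(n^{15/7})$.

**Every subfamily has a small union.** For nonempty $T\subseteq S$, the set $F(T)$ is the smallest box of $T$ minus the slabs of $T$. Its components are convex polytopes, so it suffices to count vertices. Those on the box number $O(n^2)$.

Any other vertex lies in $W$ and on two planes of the same kind, say of kind $A$; the other case is symmetric. Project the $A$-slabs of $T$ to strips in the $xz$-plane. The vertex projects to a vertex of the complement of their union.

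Cover the projection of $W$ by $O(Xqt)=O(X^2)$ open rectangles of size $\frac18\times\frac1{8t}$. On each rectangle $x+lz$ varies by at most $\frac14$, so the rectangle meets at most one of the two lines bounding any strip. Its uncovered part is therefore convex. So the planar vertices in question belong to $O(X^2)$ faces of an arrangement of $O(tX)$ lines. By [7], they number $O(X^2t^{2/3})$.

On the line parallel to the $y$-axis through such a planar vertex, the $A'$-slabs are intervals of length more than $\frac13$. Their union has $O(X)$ boundary points in $W$. Thus $F(T)$ has $O(X^3t^{2/3})=O(q^{14})=O(n^2)$ vertices, and $\psi(n)=O(n^2)$. ∎
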